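\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Lc}{\mathscr L}
\newcommand{\di}{\mathrm d}
\newcommand{\trn}{\mathsf T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\en}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A priori estimates for semimonotone Nash systems]{A priori estimates for nonsymmetric Nash systems with semimonotonicity: sparse interactions, long horizons and the sharp viscosity threshold}
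\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove derivative estimates for the closed-loop Nash system of an $N$-player differential game with displacement or Lasry--Lions semimonotone data. The interactions are required to be weak only player by player, and $N$ enters neither the hypotheses nor the constants. In particular, the estimates hold on all regular graphs whose degree exceeds a fixed constant. Previous results needed Mean Field scaling, or a degree of order at least $\sqrt N$. Under Mean Field scaling we obtain the pointwise bound $|D_jD_iu^i|\lesssim 1/N$, $j\ne i$, without symmetry.

For quadratic Hamiltonians we show that the estimates are uniform in the time horizon if the data are strongly displacement monotone. We also find the order of the smallest viscosity at which the estimates stay uniform in $N$. For displacement semimonotone nonsymmetric data it is $1/N$ under the basic Mean Field bounds, and $1/(N\log N)$ under Mean Field bounds up to any fixed order $m\geq3$.
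\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the Nash system
\begin{equation}\label{NS}
\begin{dcases}
-\partial_tu^i-\tr(\mathsf SD^2u^i)+H^i(x^i,D_iu^i)+\sum_{j\ne i}D_pH^j(x^j,D_ju^j)\cdot D_ju^i=f^i,\\
u^i(T,\cdot)=g^i,\qquad i=1,\dots,N,
\end{dcases}
\end{equation}
for functions $u^i$ of $t\in[0,T]$ and $x=(x^1,\dots,x^N)\in(\R^d)^N$. Here $D_j=D_{x^j}$ and $\mathsf S=\sigma\mathsf I+\beta\mathsf J$, where $\sigma>0$, $\beta\ge0$, and every $d\times d$ block of $\mathsf J$ is the identity. The $u^i$ are the equilibrium values of a game in which player $i$ controls by feedback the drift of
\[
\di X^i_t=\alpha^i(t,X_t)\,\di t+\sqrt{2\sigma}\,\di W^i_t+\sqrt{2\beta}\,\di W^0_t ,
\]
the $W^j$ being independent Brownian motions. The equilibrium feedbacks are $\alpha^i=-D_pH^i(x^i,D_iu^i)$. We look for bounds on the derivatives of $u^i$ that do not depend on $N$, and we ask how sparse the interactions, how long the horizon and how small the viscosity $\sigma$ may be.

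\subsection{Mean Field scaling and earlier estimates}
In Mean Field Games the costs $h\in\{f,g\}$ satisfy
\begin{equation}\label{MF}
|D_ih^i|+|D_iD_ih^i|\lesssim1,\qquad |D_jh^i|+|D_jD_ih^i|\lesssim\frac1N\quad(j\ne i).
\end{equation}
A programme of P.-L.~Lions is to show that $u$ inherits \eqref{MF}, and then to let $N\to\infty$ by compactness. The convergence theorem of \cite{CDLL} avoids these bounds by using the Master Equation. Cirant and Redaelli \cite[Theorem 3.8]{CR} estimated \eqref{NS} directly, for nonsymmetric semimonotone data with Mean Field scaling and $N$ large. They obtain the bound on $D_jD_iu^i$ in the averaged form $\sum_{j\ne i}|D_jD_iu^i|^2\lesssim1/N$, with constants depending on $T$ and $\sigma$.

Three later works are close to ours. Cirant, Jackson and Redaelli \cite{CJR} replace Mean Field scaling by the smallness of
\begin{equation}\label{CJRcond}
\max_i\delta^i\cdot\sum_i\delta^i,\qquad \delta^i=\sum_{h\in\{f,g\}}\Big\|\sum_{j\ne i}|D_jh^i|^2\Big\|_\infty .
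\end{equation}
On a $k$-regular graph this quantity is of order $N/k^2$, so $k$ must be at least a large multiple of $\sqrt N$. They ask whether the condition can be relaxed \cite[Section 1.2.2]{CJR}. Jackson and M\'esz\'aros \cite{JM} prove pointwise decay of the derivatives up to third order for symmetric, displacement semimonotone games of controls with $C^5$ data. Redaelli \cite{R} obtains estimates uniform in $N$ and $T$ for linear-quadratic games. Sparse graphs and long horizons have also been studied for open-loop equilibria \cite{CR2,CZ}, and sparse graphs for a linear-quadratic closed-loop model \cite{LS}.

\subsection{The estimates}
Our main result is Theorem~\ref{main}. It covers the Hamiltonians and both notions of semimonotonicity of \cite{CR}. Its only smallness condition on the interactions is $\delta\le c\sigma$, where $\delta$ measures the interactions that involve \emph{one} player. There is no sum over the population as in \eqref{CJRcond}. On a $k$-regular graph $\delta$ is of order $1/k$, so degrees independent of $N$ are allowed, and this answers the question of \cite{CJR}. For fixed $\sigma$ the theorem also shows that \eqref{MF} passes from the data to $u$ exactly as written. Theorem~\ref{long} makes the constants independent of $T$ for nonlinear, strongly monotone costs.

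We use the continuation scheme of \cite{CR}: assume a bound on the drift, deduce estimates, and use them to improve the bound. From \cite{CJR} we take the idea of viewing the equation for $v=(D_iu^i)_i$ as the open-loop (Pontryagin) system with an error term $E$, and of propagating the operator norm of $Dv$. Square-integral bounds along equilibrium trajectories appear in \cite{CR,CJR,JM}. The monotonicity computation is the classical one for forward-backward equations \cite{PW}.

The new point is the treatment of $DE$. A bound on its Frobenius norm sums the errors of all players. However, the argument only needs $DE$ applied to one adapted direction $\xi$ at a time. We estimate the first and second derivatives of $u$ \emph{after} contracting them with $\xi$. By the symmetry of mixed derivatives, the quadratic variations of these two processes control the terms in $DE\,\xi$ (Proposition~\ref{dir}). The same symmetry closes the estimate on the influence of one player on the feedbacks of the others (Proposition~\ref{trans}).

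\subsection{Large populations and vanishing viscosity}
In \cite[Theorem 3.17]{CR} the viscosity may vanish as $N\to\infty$ provided $\sigma\gtrsim1/\log\log N$, a threshold which those authors did not expect to be optimal. The joint limit is also studied in \cite{CJR}, and for Mean Field data we claim no novelty for the range $N\sigma\to\infty$ by itself. We prove that for smooth data the estimates persist below $1/N$, down to $\sigma=C/(N\log N)$ (Theorem~\ref{visc}). We also prove that they fail for $\sigma\le c/(N\log N)$, and that they fail as soon as $N\sigma\to0$ if only \eqref{MF} is assumed (Theorem~\ref{fail}). The failure comes from the lack of hyperbolicity of first-order Nash systems, a phenomenon studied by Bressan and Shen \cite{BS}.

\subsection{Further remarks}
For the symmetric networks of Example~\ref{net} our smallness condition is weaker than that of \cite{CJR}. For arbitrary data the two sets of hypotheses are not comparable, since we also bound the influence that each player exerts. Theorem~\ref{long} does not contain \cite{R}, where $D_jf^i$ is unbounded. Our counterexample has two populations, and we do not determine the viscosity threshold for fully symmetric games.

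\section{Notation}

The symbol $|\cdot|$ is the Euclidean or Frobenius norm, and $|\cdot|_\op$ is the operator norm. Inequalities between matrices refer to their quadratic forms. For $z\in(\R^d)^N$, $D_z$ is the derivative in the direction $z$. If $\xi$ is a process, $D_\xi$ means $D_z$ evaluated at $z=\xi$.

\subsection{Block matrices}
Our matrices consist of $N\times N$ blocks $\mathsf M_{ij}$, of size $d\times d$ or $1\times d$. We write $\mathsf M_{i\bullet}$ and $\mathsf M_{\bullet j}$ for block rows and columns, $\diag\mathsf M$ for the block diagonal part, and $\mathsf M^\circ=\mathsf M-\diag\mathsf M$. Set
\[
|\mathsf M|_\row=\max_i|\mathsf M_{i\bullet}|,\qquad|\mathsf M|_\col=\max_j|\mathsf M_{\bullet j}|,\qquad|\mathsf M|_{\max}=\max_{i,j}|\mathsf M_{ij}|.
\]
We use freely that $|\mathsf M^\circ|_\op\le2|\mathsf M|_\op$, that $|\mathsf M|_\row,|\mathsf M|_\col\le\sqrt d\,|\mathsf M|_\op$, and that
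\[
|(\mathsf{MN})_{i\bullet}|\le|\mathsf M_{i\bullet}||\mathsf N|_\op,\qquad|(\mathsf{MN})_{\bullet j}|\le|\mathsf M|_\op|\mathsf N_{\bullet j}|,\qquad|(\mathsf{MN})_{ij}|\le|\mathsf M_{i\bullet}||\mathsf N_{\bullet j}|.
\]
Multiplication by a block diagonal matrix $\mathsf D$ multiplies the norm of each block by at most $|\mathsf D|_\op$. Moreover,
\begin{equation}\label{diagmult}
|\mathsf{DM}|\le|\mathsf D||\mathsf M|_\row,\qquad|\mathsf{MD}|\le|\mathsf M|_\col|\mathsf D|.
\end{equation}

\subsection{Derivatives}
For $h=(h^i)_{1\le i\le N}$ let
\[
v_h=(D_ih^i)_i,\qquad Q_h=(Dh)^\circ,\qquad A_h=Dv_h,\qquad \Delta_h=\diag A_h,\qquad O_h=A_h^\circ .
\]
Thus, for $j\ne i$, the $(i,j)$ block of $Q_h$ is $(D_jh^i)^\trn$, and that of $O_h$ is the Jacobian $D_jD_ih^i$. The matrix $\Delta_h$ is symmetric. When $h=u$ we drop the subscript.

\section{Summary of main results}

\subsection{Assumptions}
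We take $f^i\in C^2$, $g^i\in C^4$ and $H^i\in C^3$. A \emph{solution} is a classical solution of \eqref{NS} on $[t_0,T]\times(\R^d)^N$, for some $t_0\in[0,T)$, whose space derivatives up to order four are continuous. We require $Q$ and the space derivatives of orders two to four to be bounded, but no constant depends on these bounds.

The estimates use only that $\mathsf S$ is constant and $\mathsf S\ge\sigma\mathsf I$. We therefore assume $\sigma\le1$; a larger $\sigma$ is to be replaced by $1$ in the statements. The following conditions, with constants $L\ge1$ and $\delta\in(0,1)$, are meant at every point, for every $i$ and for $h\in\{f,g\}$.

\begin{itemize}
\item[\textbf{(H)}] The second and third derivatives of $H^i$ are bounded by $L$.
\item[\textbf{(W)}] $|Q_h|_\op+|A_h|_\op\le L$ and $|Q_h|_{\max}+|Q_h|_\row^2+|Q_h|_\col^2+|O_h|_\col^2\le\delta$.
\item[\textbf{(W$'$)}] $|O_h|_{\max}+|O_h|_\row^2\le\delta$.
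\item[\textbf{(B)}] $|D_ih^i|\le L$ and $|D_xH^i|\le L$.
\end{itemize}
Conditions (H) and (W) are always in force. Note that \eqref{MF} implies (W) and (W$'$) with $L\lesssim1$ and $\delta\lesssim1/N$.

The two semimonotonicity regimes are those of \cite{CR}, in differential form. They correspond to displacement and Lasry--Lions monotonicity, respectively.
\begin{itemize}
\item[\textbf{(DS)}] $A_h\ge-M_h\mathsf I$ with $M_h\ge0$, and for some $\lambda_H>TM_g+\frac12T^2M_f$,
\[
D^2_{pp}H^i\eta\cdot\eta-D^2_{xx}H^i\xi\cdot\xi\ge\lambda_H|D^2_{px}H^i\xi+D^2_{pp}H^i\eta|^2\qquad\forall\,\xi,\eta\in\R^d .
\]
\item[\textbf{(LS)}] (B) holds, $O_h\ge-\kappa_h\mathsf I$ with $\kappa_h\ge0$, $D^2_{pp}H^i\ge\Lambda_H\mathsf I_d$ with $\Lambda_H>0$, and
\[
4L^2e^{2\gamma T}(T\kappa_g+T^2\kappa_f)\le\Lambda_H .
\]
\end{itemize}
Here $D^2_{px}H^i$ is the Jacobian of $D_pH^i$ in $x$, and $\gamma=K_0/\sigma$, where $K_0=K_0(d,L,T)$ is the constant of Lemma~\ref{diagbound}. It is nondecreasing in $T$. So both smallness conditions hold if the semimonotonicity constants are small, or if $T$ is small. The one in (DS) has the same form as in \cite{JM}.

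\subsection{Estimates on the Nash system}

\begin{thm}[Estimates under locally weak interactions]\label{main}
Assume \textup{(H)}, \textup{(W)}, and either \textup{(DS)} or \textup{(LS)}. There are $c,C>0$ such that, if $\delta\le c\sigma$, every solution satisfies
\begin{equation}\label{est1}
|Q|_\op+|A|_\op\le C,\qquad|Q|_{\max}+|Q|^2_\row+|Q|^2_\col+|O|^2_\col\le C\delta .
\end{equation}
If \textup{(B)} holds, then $|D_iu^i|\le C$. If \textup{(W$'$)} holds, then for all $i$
\begin{equation}\label{est2}
\sum_{j\ne i}|D_jD_iu^i|^2\le C\delta,\qquad\max_{j\ne i}|D_jD_iu^i|\le\frac{C\delta}{\sqrt\sigma}.
\end{equation}
Under \textup{(DS)}, $c$ and $C$ depend only on $d,L,T,\lambda_H,M_f,M_g$. Under \textup{(LS)}, they depend only on $d,L,T,\Lambda_H,\sigma$.
\end{thm}

\begin{rmk}
The hypotheses of \cite[Theorem 3.8]{CR} imply (H) and (W) with $\delta\lesssim1/N$. The bound on $|A|_\op$ makes $u$ semimonotone in both senses. It also gives the one-sided Lipschitz condition on the drift, from which \cite[Proposition 9.1]{CR} derives the remaining bounds of that theorem under its hypotheses. Our constants involve no third derivatives of the costs, and no derivatives $D_jD_kh^i$ with $j,k\ne i$.
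\end{rmk}

\begin{thm}[Estimates uniform in the horizon]\label{long}
Let $H^i=\frac12|p|^2$. Assume \textup{(W)}, $A_f\ge\lambda^2\mathsf I$ and $A_g\ge\lambda\mathsf I$ for some $\lambda>0$. There are $c,C>0$, depending only on $d,L,\lambda$, such that, if $\delta\le c\sigma$, every solution satisfies \eqref{est1} and $A\ge\frac\lambda2\mathsf I$. If \textup{(W$'$)} holds, it also satisfies \eqref{est2}.
\end{thm}

\subsection{Games on sparse networks}
Let $X$ be the closed-loop equilibrium state, started at time $t_0$ from a square-integrable random variable. Open-loop equilibria with the same noises and initial state are described by square-integrable solutions of the Pontryagin system
\begin{equation}\label{pont}
\begin{dcases}
\di\bar X^i=-D_pH^i(\bar X^i,\bar Y^i)\,\di t+\sqrt{2\sigma}\,\di W^i+\sqrt{2\beta}\,\di W^0,&\bar X_{t_0}=X_{t_0},\\
\di\bar Y^i=\big(D_xH^i(\bar X^i,\bar Y^i)-D_if^i(\bar X)\big)\,\di t+\di\bar{\mathcal M}^i,&\bar Y^i_T=D_ig^i(\bar X_T),
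\end{dcases}
\end{equation}
where $\bar{\mathcal M}$ is a martingale.

\begin{cor}\label{gap}
If a solution satisfies \eqref{est1}, then almost surely
\[
\sup_{t_0\le t\le T}\frac1N\sum_i|X^i_t-\bar X^i_t|^2\le C'\delta^2,
\]
where $C'$ depends only on $L$, $T$ and the constant in \eqref{est1}.
\end{cor}

\begin{ex}\label{net}
Let $H^i=\frac12|p|^2$, and let $(w_{ij})$ be a symmetric stochastic matrix with zero diagonal. Take
\[
h^i(x)=\sum_jw_{ij}\phi_h(x^i-x^j),
\]
where $\phi_h$ is smooth, even and convex, with bounded derivatives of every positive order. Then
\[
A_hz\cdot z=\frac12\sum_{i,j}w_{ij}D^2\phi_h(x^i-x^j)(z^i-z^j)\cdot(z^i-z^j)\ge0,
\]
so (DS) holds for every $T$. Conditions (W), (W$'$) and (B) hold with $L\lesssim1$ (by Schur's test) and $\delta\lesssim\max w_{ij}$. Hence Theorem~\ref{main} applies to every $k$-regular graph with $k\ge k_0/\sigma$, where $k_0$ depends only on $d,T,\phi_f,\phi_g$. The solution exists on all of $[0,T]$, since a local solution can be continued while $Du$ is bounded, as in \cite[Appendix A]{CR}.

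Now let $\sigma=1$ and $\beta=0$, and let the initial states be i.i.d.\ with a finite moment of order larger than four. By \cite[Section 1.2.2]{CJR}, on $k_N$-regular graphs with $k_N\to\infty$ the empirical measure $\bar m^N_t$ of $\bar X_t$ satisfies $\EE\sup_tW_2(\bar m^N_t,m_t)^2\to0$, where $m$ is the Mean Field equilibrium. Corollary~\ref{gap} gives the same for closed-loop equilibria whenever $k_N\to\infty$. In \cite{CJR} this requires $k_N/\sqrt N\to\infty$.
\end{ex}

\subsection{The viscosity threshold}
To go below $\sigma\asymp\delta$ we assume one more derivative.
\begin{itemize}
\item[\textbf{(R)}] For $h\in\{f,g\}$, $h\in C^3$ and $|D_zQ_h|^2+|D_zO_h|^2+\delta|D_z\Delta_h|^2\le L\delta|z|^2$ for all $z$.
\end{itemize}
We say that $h$ is of class $\mathrm{MF}_m$, with constant $L_0$, if
\[
|D_{j_1}\cdots D_{j_r}h^i|\le L_0N^{-\#(\{j_1,\dots,j_r\}\setminus\{i\})}\qquad\text{for }1\le r\le m.
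\]
This is the scaling of smooth functions of $x^i$ and of the empirical measure. If $h$ is of class $\mathrm{MF}_3$ and $j\ne i$, then
\[
|D_zD_jh^i|+|D_zD_jD_ih^i|\le\frac{2L_0}N\Big(|z^i|+|z^j|+\frac{|z|}{\sqrt N}\Big),\qquad|D_zD_iD_ih^i|\le L_0\Big(|z^i|+\frac{|z|}{\sqrt N}\Big).
\]
So $\mathrm{MF}_3$ implies (W), (W$'$) and (R) with $\delta\asymp1/N$.

\begin{thm}[Estimates for small viscosity]\label{visc}
Let $H^i=\frac12|p|^2$, and assume \textup{(W)}, \textup{(W$'$)}, \textup{(R)} and \textup{(DS)}. There are $c,C,C_*>0$, depending only on $d,L,T,M_f,M_g$, with the following property. If
\[
\delta\le c\qquad\text{and}\qquad\sigma\ge\frac{C_*\delta}{\log(1/\delta)},
\]
then every solution with continuous space derivatives up to order five satisfies \eqref{est1}, $|O|^2_\row\le C\delta$ and $|O|_{\max}\le C\delta e^{C\delta/\sigma}$. If \textup{(B)} holds, then also $|D_iu^i|\le C$.
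\end{thm}

\begin{thm}[Failure below the threshold]\label{fail}
Let $d=1$, $H^i=\frac12p^2$, $\beta\ge0$ and $f=0$. Given $T,\kappa>0$ and $m\ge3$, there is $\nu_0>0$ with the following property. If $N\ge4$ is even and $N\sigma\le\nu_0$, then there are a smooth $g$ and a smooth solution $u$ such that:
\begin{enumerate}
\item $g$ satisfies \eqref{MF} with absolute constants, and $|A_g|_\op,|O_g|_\op\le\kappa$;
\item if $\sigma\le T/(16mN\log N)$, then $g$ is of class $\mathrm{MF}_m$ with constant $3$;
\item at some point $(t,x)$,
\[
\min\big\{|A|_\op,\ \sqrt N|O|_\row,\ \sqrt N|O|_\col\big\}\ge\frac1{32N\sigma}.
\]
\end{enumerate}
\end{thm}

Thus, under (DS), the order of $\sigma$ is optimal both in Theorem~\ref{main} and in Theorem~\ref{visc}.

\section{Estimates under a Lipschitz condition on the drift}\label{sec:est}

\subsection{The differentiated system and a linear estimate}
Let $b^i=D_pH^i(x^i,v^i)$ and
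\[
\Lc=-\partial_t-\tr(\mathsf SD^2)+b\cdot D .
\]
Let $H_x=(D_xH^i)_i$, and let $H_{xx},H_{px},H_{pp}$ be the block diagonal matrices of second derivatives of the $H^i$, all evaluated at $(x^i,v^i)$. Then
\[
B:=Db=H_{px}+H_{pp}A=\Gamma+P,\qquad\Gamma:=\diag B=H_{px}+H_{pp}\Delta,\qquad P:=B^\circ=H_{pp}O.
\]
Differentiating \eqref{NS} in $x^k$ gives
\[
\Lc D_ku^i+\mathbf 1_{k=i}D_xH^i+\sum_{j\ne i}B_{jk}^\trn D_ju^i=D_kf^i .
\]
Set $E^i=(Q_{i\bullet}P_{\bullet i})^\trn\in\R^d$. Using also $\Lc(D\varphi)=D(\Lc\varphi)-(D\varphi)B$, we obtain
\begin{align}
\Lc v&=v_f-H_x-E,\label{eqv}\\
\Lc Q&=Q_f-(QB)^\circ=Q_f-Q\Gamma-(QP)^\circ,\label{eqQ}\\
\Lc A&=A_f-AB-H_{xx}-H_{px}^\trn A-DE,\label{eqA}\\
\Lc O&=O_f-O\Gamma-\Gamma^\trn O-(OP)^\circ-(DE)^\circ.\label{eqO}
\end{align}
The last equation is the off-diagonal part of \eqref{eqA}, because $\Delta P+H_{px}^\trn O=\Gamma^\trn O$.

Given $(t,x)$, let $X$ be the diffusion on $[t,T]$ with generator $\tr(\mathsf SD^2)-b\cdot D$ and $X_t=x$. Under an expectation, functions are evaluated at $(s,X_s)$, and $\int$ means $\int_t^T\di s$. For $\varphi\in\{v,Q,A\}$ and $t\le t'\le T$, It\^o's formula gives
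\begin{equation}\label{dynkin}
\varphi(t,x)=\EE\Big[\varphi(t',X_{t'})+\int_t^{t'}\Lc\varphi\,\di s\Big].
\end{equation}

\begin{rmk}[Continuation]\label{cont}
Suppose that $\Lc\varphi$ is bounded, as it is for $\varphi=A$. By \eqref{dynkin}, if some norm of $\varphi(t',\cdot)$ is everywhere at most $m$, then for each $m'>m$ it is everywhere at most $m'$ in a left neighbourhood of $t'$. Lower bounds on the quadratic form of $A$ extend in the same way.
\end{rmk}

\begin{lem}\label{energy}
Let $Y$ be a bounded process with values in a Euclidean space, with $Y_t$ deterministic and $\di Y=-F\,\di s+\di\mathcal M$. Assume that $\mathcal M$ is a continuous square-integrable martingale whose scalar quadratic variation satisfies $\di\langle\mathcal M\rangle\ge2\sigma Z^2\di s$.
\begin{itemize}
\item[(a)] If $2Y\cdot F\le a|Y|^2+\sigma Z^2+R^2$ for some $a\in\R$, then
\[
|Y_t|^2+\sigma\EE\int e^{a(s-t)}Z^2\le\EE\Big[e^{a(T-t)}|Y_T|^2+\int e^{a(s-t)}R^2\Big].
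\]
\item[(b)] If $|F|\le c_1|Y|+c_2Z+R$ for some constants $c_1,c_2\ge0$, then
\[
|Y_t|^2+\sigma\EE\int Z^2\le e^{(1+2c_1+c_2^2/\sigma)T}\,\EE\Big[|Y_T|^2+\int R^2\Big].
\]
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply It\^o's formula to $e^{a(s-t)}|Y_s|^2$. By Young's inequality, (b) follows from (a) with $a=1+2c_1+c_2^2/\sigma$.
\end{proof}

We use the lemma in two ways. If $Y=\varphi(s,X_s)$, then $F=\Lc\varphi$ and $Z=|D\varphi|$. If $Y=\varphi(s,X_s)\xi_s$, with $\xi$ adapted and Lipschitz in time, then $F=(\Lc\varphi)\xi-\varphi\dot\xi$, and $Z$ is $|D(\varphi z)|$ evaluated at $z=\xi$.

Fix $\tau\in[t_0,T]$. A \emph{test direction} is an adapted Lipschitz process $\xi$ with values in $(\R^d)^N$ such that $\xi_t$ is deterministic and $|\xi|,|\dot\xi|\le1$. Constant unit vectors are test directions. Define
\[
\en\varphi^2=\sup\EE\int|\varphi|^2,\qquad\mathcal E^2=\sup\EE\int|D_\xi E|^2,
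\]
where the suprema run over $t\in[\tau,T]$, over $x$ and, in the second one, over test directions.

In the rest of this section we suppose that
\begin{equation}\label{boot}
|A|_\op\le M\quad\text{and}\quad|O|_\col^2\le\theta\quad\text{on }[\tau,T]\times(\R^d)^N,\qquad\text{where }\delta\le\theta\le\sigma .
\end{equation}
All estimates are on $[\tau,T]$, and the constants implied by $\lesssim$ depend only on $d,L,T,M$. In particular $|B|_\op,|\Gamma|_\op,|P|_\op\lesssim1$ and $|P|_\col\lesssim\sqrt\theta$. By the chain rule, $|D_zH_{pp}|\lesssim|z|$, and the gradient of each block of $H_{pp}$ has norm $\lesssim1$. Hence, using \eqref{diagmult},
\begin{equation}\label{DP}
|D_zP|\lesssim|D_zA|+|z|,\qquad|DP_{\bullet k}|\lesssim|DO_{\bullet k}|+|O_{\bullet k}| .
\end{equation}

\subsection{First-order derivatives}

\begin{prop}\label{first}
We have
\begin{gather}
|Q|_\op\lesssim1,\qquad|Q|_{\max}+|Q|^2_\row+|Q|^2_\col+\max_i|E^i|\lesssim\theta,\label{Qsup}\\
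\en{DQ_{i\bullet}}^2+\en{DQ_{\bullet i}}^2\lesssim\theta/\sigma\qquad\text{for all }i.\label{Qen}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{eqQ} and (W),
\begin{align*}
|\Lc Q|_\op&\lesssim1+|Q|_\op,&|\Lc Q|_\col&\lesssim\sqrt\delta+|Q|_\col+|Q|_\op|P|_\col,\\
|\Lc Q|_\row&\lesssim\sqrt\delta+|Q|_\row,&|\Lc Q|_{\max}&\lesssim\delta+|Q|_{\max}+|Q|_\row|P|_\col .
\end{align*}
Apply \eqref{dynkin} and Gronwall's lemma, first to the inequalities on the left and then to those on the right. Since $|E^i|\le|Q|_\row|P|_\col$, this proves \eqref{Qsup}. Each row and column of $\Lc Q$ now has norm $\lesssim\sqrt\theta$, so Lemma~\ref{energy}(b) gives \eqref{Qen}.
\end{proof}

The proof of \eqref{Qsup} does not use $\theta\le\sigma$, and the bound on $|Q|_\op$ needs only $|A|_\op\le M$.

\subsection{Derivatives along a test direction}

\begin{prop}[Directional estimate]\label{dir}
For every test direction,
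\[
\EE\int\big(|D_\xi Q|^2+|D_\xi A|^2\big)\lesssim\frac1\sigma .
\]
Moreover, $\mathcal E^2\lesssim\theta/\sigma$.
\end{prop}

\begin{proof}
First take $Y=Q\xi$. By Proposition~\ref{first}, $|Y|,|F|\lesssim1$, so Lemma~\ref{energy}(b) gives $\sigma\EE\int Z^2\lesssim1$. For fixed $z$ we have $D_zu^i=(Qz)^i+v^i\cdot z^i$. Therefore
\[
D_zD_ku^i=D_k(Qz)^i+A_{ik}^\trn z^i .
\]
Since $\sum_k|A_{ik}^\trn z^i|^2\le M^2|z^i|^2$, summing over $i$ and $k\ne i$ yields $|D_zQ|\le|D(Qz)|+M|z|$. This proves the bound on $D_\xi Q$.

Next, $(D_zE^i)^\trn=(D_zQ_{i\bullet})P_{\bullet i}+Q_{i\bullet}D_zP_{\bullet i}$. Summing the squares over $i$ and using \eqref{DP},
\begin{equation}\label{DE}
|D_zE|\le|P|_\col|D_zQ|+|Q|_\row|D_zP|\lesssim\sqrt\theta\,\big(|D_zQ|+|D_zA|+|z|\big).
\end{equation}
Now take $Y=A\xi$. Because $D(Az)=D(D_zv)=D_zA$, we have $Z=|D_\xi A|$. By \eqref{eqA} and \eqref{DE},
\[
|F|\lesssim1+\sqrt\theta\,|D_\xi Q|+\sqrt\theta\,Z .
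\]
As $\theta\le\sigma$, Lemma~\ref{energy}(b) applies with $c_2^2/\sigma\lesssim1$. It gives $\sigma\EE\int Z^2\lesssim1+\theta/\sigma\lesssim1$. The bound on $\mathcal E$ follows from \eqref{DE}.
\end{proof}

\subsection{Second-order derivatives}
The next estimate will improve the second bound in \eqref{boot}, because its right-hand side is quadratic in $\theta$.

\begin{prop}[Column estimate]\label{trans}
There is $C_1=C_1(d,L,T,M)\ge1$ such that, for all $k$,
\[
|O_{\bullet k}|^2+\sigma\en{DO_{\bullet k}}^2\le C_1\Big(\delta+\frac{\theta^2}\sigma\Big).
\]
\end{prop}

\begin{proof}
Take $Y=O_{\bullet k}$, so that $Z=|DO_{\bullet k}|$. Since $|(OP)_{\bullet k}|\le|O|_\op|P_{\bullet k}|\lesssim|Y|$, equation \eqref{eqO} gives
\[
|F|\lesssim\sqrt\delta+|Y|+|(DE)^\circ_{\bullet k}|.
\]
Let $z$ be one of the $d$ coordinate unit vectors of the variable $x^k$. For $i\ne k$ we split
\[
(D_zE^i)^\trn=\underbrace{(D_zQ_{i\bullet})P_{\bullet i}}_{e_1^i}+\underbrace{\sum_{j\ne i,k}Q_{ij}D_zP_{ji}}_{e_2^i}+\underbrace{Q_{ik}D_zP_{ki}}_{e_3^i}.
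\]
In the first term, $D_zD_ju^i=D_j(Q_{ik}z^k)$, so $|D_zQ_{i\bullet}|\le|DQ_{ik}|$. Thus
\[
\sum_{i\ne k}|e_1^i|^2\lesssim\theta|DQ_{\bullet k}|^2 .
\]
In the second term $j\ne i,k$, so $D_zP_{ji}=D_zD_ib^j=D_i(P_{jk}z^k)$. By the Cauchy--Schwarz inequality, \eqref{Qsup} and \eqref{DP},
\[
\sum_{i\ne k}|e_2^i|^2\le|Q|^2_\row\sum_{i,j}|D_iP_{jk}|^2\lesssim\theta\,(Z^2+|Y|^2).
\]
For the third term,
\[
\sum_{i\ne k}|e_3^i|^2\le|Q|_{\max}^2|D_zP|^2\lesssim\theta^2(1+|D_zA|^2).
\]
Summing over the $d$ choices of $z$, we obtain
\begin{equation}\label{DEcol}
|(DE)^\circ_{\bullet k}|\lesssim\sqrt\theta\,(Z+|Y|)+R_k,\qquad R_k:=\sqrt\theta\,|DQ_{\bullet k}|+\theta\,(1+|D_kA|).
\end{equation}
By \eqref{Qen} and Proposition~\ref{dir} with constant directions, $\en{R_k}^2\lesssim\theta^2/\sigma$. Lemma~\ref{energy}(b), with $|Y_T|^2\le\delta$ and $c_2^2/\sigma\lesssim1$, concludes the proof.
\end{proof}

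\begin{prop}[Row and pointwise estimates]\label{point}
If \textup{(W$'$)} holds, then $|O|^2_\row\lesssim\theta$ and $|O|_{\max}\lesssim\theta/\sqrt\sigma$.
\end{prop}

\begin{proof}
By \eqref{DP} and Proposition~\ref{trans}, $\en{DP_{\bullet i}}^2\lesssim\theta/\sigma$. Since $|DE^i|\le|DQ_{i\bullet}||P_{\bullet i}|+|Q_{i\bullet}||DP_{\bullet i}|$, Proposition~\ref{first} gives
\[
\en{DE^i}^2\lesssim\theta^2/\sigma\le\theta .
\]
By \eqref{eqO},
\[
|\Lc O_{i\bullet}|\lesssim\sqrt\delta+|O_{i\bullet}|+|DE^i|,\qquad|\Lc O_{ik}|\lesssim\delta+|O_{ik}|+\sqrt\theta\,|O|_\row+|DE^i| .
\]
Apply Lemma~\ref{energy}(b) first to $O_{i\bullet}$ and then to $O_{ik}$.
\end{proof}

\section{The \texorpdfstring{$\mathscr D$}{D}-semimonotone case}\label{sec:D}

Suppose that $|A|_\op\le M$ on $[\tau,T]$. Fix $t\in[\tau,T]$, a point $x$ and a unit vector $z$. The \emph{tangent process} is the solution of
\[
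\dot\xi=-B(s,X_s)\xi,\qquad\xi_t=z .
\]
It is a test direction multiplied by a constant depending on $d,L,T,M$. Hence there is $\varepsilon_M=\varepsilon_M(d,L,T)>0$ such that $\mathcal E\le\varepsilon_M$ implies
\begin{equation}\label{small}
\EE\int\big(|D_\xi E|^2+|\xi||D_\xi E|\big)\le1 .
\end{equation}
In this section and the next, $K$ denotes constants that are \emph{independent of $M$}. Set $\eta=A\xi$ and $\Xi=\sup_{t\le s\le T}\EE|\xi_s|^2\ge1$. By \eqref{eqA},
\begin{equation}\label{ham}
\dot\xi=-H_{px}\xi-H_{pp}\eta,\qquad\di\eta=\big(H_{xx}\xi+H_{px}^\trn\eta-A_f\xi+D_\xi E\big)\di s+\di\mathcal M,\qquad\eta_T=A_g\xi_T .
\end{equation}
So, if \eqref{small} holds, Lemma~\ref{energy}(b) gives
\begin{equation}\label{etaXi}
|A(t,x)z|^2=|\eta_t|^2\le K\Xi .
\end{equation}

\begin{prop}[Improvement of the Lipschitz bound]\label{impD}
Assume \textup{(DS)}. There is $M_0\ge L$, depending only on $d,L,T,\lambda_H,M_f,M_g$, such that the following holds for every $M$. If $|A|_\op\le M$ on $[\tau,T]$ and $\mathcal E\le\varepsilon_M$, then $|A|_\op\le M_0$ on $[\tau,T]$.
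\end{prop}

\begin{proof}
By \eqref{ham}, the drift of $\xi\cdot\eta$ is
\[
-H_{pp}\eta\cdot\eta+H_{xx}\xi\cdot\xi-A_f\xi\cdot\xi+\xi\cdot D_\xi E .
\]
Let $I=\EE\int|\dot\xi|^2$. Then (DS) and \eqref{small} give
\[
\lambda_HI\le|\eta_t|+1+M_g\EE|\xi_T|^2+M_f\EE\int|\xi|^2 .
\]
By the Minkowski and Cauchy--Schwarz inequalities, $\EE|\xi_s|^2\le(1+\sqrt{(s-t)I})^2$. Therefore
\[
\big(\lambda_H-TM_g-\tfrac12T^2M_f\big)I\le|\eta_t|+1+(M_g+TM_f)\big(1+2\sqrt{TI}\big).
\]
It follows that $I\le K(1+|\eta_t|)$, and so $\Xi\le K(1+|\eta_t|)$. By \eqref{etaXi}, $|\eta_t|^2\le K(1+|\eta_t|)$. This bounds $|A(t,x)z|$ independently of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} under \textup{(DS)}]
Take $M=M_0+1$. Let $C_1$ be given by Proposition~\ref{trans}, and set $\theta=4C_1\delta$. If $c\le(4C_1)^{-2}$, then $\delta\le\theta\le\sigma$ and $\theta^2/\sigma\le\delta$.

The bounds \eqref{boot} hold at time $T$. Let $\tau\in[t_0,T]$ be the least time such that they hold on $[\tau,T]$. Proposition~\ref{trans} gives $|O|^2_\col\le\theta/2$ on this interval. Proposition~\ref{dir} gives $\mathcal E^2\lesssim c$. So, for $c$ small, Proposition~\ref{impD} gives $|A|_\op\le M-1$ there. By Remark~\ref{cont}, $\tau=t_0$.

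Now \eqref{est1} and \eqref{est2} follow from Propositions~\ref{first} and~\ref{point}. Under (B), equations \eqref{eqv} and \eqref{dynkin} give $|v^i|\le L+T(2L+\sup|E^i|)\le C$.
\end{proof}

\section{The \texorpdfstring{$\mathscr L$}{L}-semimonotone case}

In this section \eqref{boot} holds, and $\theta/\sigma$ is small in terms of $d,L,T,M$. We first bound the diagonal, by the argument used for this purpose in \cite[Section 6]{CR}.

\begin{lem}\label{diagbound}
Assume \textup{(B)}. There is $K_0=K_0(d,L,T)$, nondecreasing in $T$ and independent of $M$, such that $|\Delta|_\op,|\Gamma|_\op\le\gamma:=K_0/\sigma$ on $[\tau,T]$ if $\theta/\sigma$ is small enough.
\end{lem}

\begin{proof}
By Propositions~\ref{first} and~\ref{dir}, we may assume that
\[
|E^i|\le1,\qquad|(OP)_{ii}|\le1,\qquad\EE\int|D_iE^i|\le\sqrt{dT}\,\mathcal E\le1 .
\]
Then $|\Lc v^i|\le2L+1$. So $|v^i|\le K$ by \eqref{dynkin}, and Lemma~\ref{energy}(b) gives $\en{A_{ii}}^2\le\en{Dv^i}^2\le K/\sigma$. The $(i,i)$ block of \eqref{eqA} yields
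\[
|\Lc A_{ii}|\le K(1+|A_{ii}|^2)+|(OP)_{ii}|+|D_iE^i| .
\]
By \eqref{dynkin}, $|A_{ii}|\le K/\sigma$. The constants $K$ here depend only on $d,L,T$ and are nondecreasing in $T$. Since $\Gamma=H_{px}+H_{pp}\Delta$, the lemma follows.
\end{proof}

\begin{prop}[Improvement of the Lipschitz bound]\label{impL}
Assume \textup{(LS)}. There is $M_0\ge L$, depending only on $d,L,T,\Lambda_H,\sigma$, such that $|A|_\op\le M_0$ on $[\tau,T]$ if $\theta/\sigma$ is small enough.
\end{prop}

\begin{proof}
Let $\xi$ be the tangent process. Set $\zeta=O\xi$ and $\mathsf R=(DE)^\circ-\diag(OP)$. By \eqref{eqO},
\[
\dot\xi=-\Gamma\xi-H_{pp}\zeta,\qquad\di\zeta=\big(\Gamma^\trn\zeta-O_f\xi+\mathsf R\xi\big)\di s+\di\mathcal M .
\]
The terms containing $\Gamma$ cancel in the drift of $\xi\cdot\zeta$. Hence (LS) gives
\begin{equation}\label{LLineq}
\Lambda_H\EE\int|\zeta|^2\le|\zeta_t|+(\kappa_g+T\kappa_f)\Xi+\EE\int|\xi||\mathsf R\xi| .
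\end{equation}

We claim that $\EE\int|\mathsf R\xi|^2\lesssim\theta/\sigma$. We have $|\diag(OP)|_\op\lesssim\sqrt\theta$, and $\EE\int|D_\xi E|^2\lesssim\theta/\sigma$ by Proposition~\ref{dir}. It remains to treat $(\diag DE)\xi$. By the Markov property and the definition of $\mathcal E$ with constant directions,
\[
\EE\Big[\int_r^T|D_iE^i|^2\,\di s\,\Big|\,\mathcal F_r\Big]\le d\,\mathcal E^2\qquad(t\le r\le T),
\]
where $(\mathcal F_r)$ is the Brownian filtration. Since $|\xi^i_s|^2\le|z^i|^2+2\int_t^s|\xi^i_r||\dot\xi^i_r|\,\di r$, Fubini's theorem gives
\[
\EE\int|D_iE^i|^2|\xi^i|^2\le d\,\mathcal E^2\Big(|z^i|^2+2\EE\int|\xi^i||\dot\xi^i|\Big).
\]
The sum over $i$ is at most $d\,\mathcal E^2(1+2\EE\int|\xi||\dot\xi|)\lesssim\theta/\sigma$. This proves the claim.

We may thus assume that \eqref{small} holds and that the last term of \eqref{LLineq} is at most $1$. By Lemma~\ref{diagbound} and Gronwall's lemma,
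\[
\Xi\le2e^{2\gamma T}\Big(1+L^2T\,\EE\int|\zeta|^2\Big).
\]
Insert \eqref{LLineq} and use the smallness condition in (LS). This gives $\Xi\le K(1+|\zeta_t|)+\frac12\Xi$. Since $|\zeta_t|\le|\eta_t|+\gamma$, inequality \eqref{etaXi} yields $|\eta_t|^2\le K(1+|\eta_t|)$, as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} under \textup{(LS)}]
Repeat the proof given under (DS), with Proposition~\ref{impL} in place of Proposition~\ref{impD}. It applies for $c$ small because $\theta/\sigma\le4C_1c$.
\end{proof}

\section{Estimates uniform in the horizon}

\begin{proof}[Proof of Theorem~\ref{long}]
Here $B=A$, $\Gamma=\Delta$ and $P=O$. Suppose that \eqref{boot} holds and that $A\ge\frac\lambda2\mathsf I$ on $[\tau,T]$. Implied constants now depend only on $d,L,\lambda,M$, and $\theta/\sigma$ is small in terms of these.

\emph{Step 1: the estimates of Section~\ref{sec:est}.} We show that they hold once the weight $\varpi_s=e^{-\lambda(s-t)/2}$ is inserted in all time integrals, including those defining $\en\cdot$ and $\mathcal E$. Suppose that
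\begin{equation}\label{damp}
Y\cdot F\le-\frac\lambda2|Y|^2+|Y|\big(c_1|Y|+c_2Z+R\big),\qquad2c_1+\frac{c_2^2}\sigma\le\frac\lambda4 .
\end{equation}
Then Young's inequality and Lemma~\ref{energy}(a) with $a=-\lambda/2$ give
\begin{equation}\label{dampest}
|Y_t|^2+\sigma\EE\int\varpi Z^2\le\EE\Big[|Y_T|^2+\frac4\lambda\int\varpi R^2\Big].
\end{equation}
Using \eqref{eqQ} and \eqref{eqO}, we split $F=F_0+F_1$ as in the following table, where $q\in\R^N$ is any unit vector.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
Y&-F_0&\text{bound on }|F_1|\\\hline
Q_{i\bullet}&(QA)^\circ_{i\bullet}&\sqrt\delta\\
q^\trn Q&YA&L+\sqrt\theta\,|Q|_\row\\
Q_{\bullet k}&Y\Delta_{kk}&\sqrt\delta+\sqrt\theta\,|Q|_\op\\
Q_{ik}&Y\Delta_{kk}&\delta+\sqrt\theta\,|Q|_\row\\
O_{\bullet k}&Y\Delta_{kk}+(AO)^\circ_{\bullet k}&\sqrt\delta+|(DE)^\circ_{\bullet k}|\\
O_{i\bullet}&\Delta_{ii}Y+(OA)^\circ_{i\bullet}&\sqrt\delta+|DE^i|\\
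O_{ik}&\Delta_{ii}Y+Y\Delta_{kk}&\delta+\sqrt\theta\,|O|_\row+|DE^i|
\end{array}
\]
The last two lines use (W$'$). In every line $Y\cdot F_0\le-\frac\lambda2|Y|^2$. Indeed, $A$ and its diagonal blocks are bounded below by $\lambda/2$, and the block removed by $^\circ$ is paired with a zero block of $Y$.

Applying \eqref{dampest} to the first four lines, in order, gives Proposition~\ref{first}. The two processes in the proof of Proposition~\ref{dir} satisfy $|Y|\lesssim1$. So they satisfy \eqref{damp} after a constant is added to $R$, with $c_1=0$ and $c_2\lesssim\sqrt\theta$. This gives Proposition~\ref{dir}. By \eqref{DEcol}, the fifth line satisfies \eqref{damp} with $c_1,c_2\lesssim\sqrt\theta$ and $R\lesssim\sqrt\delta+R_k$, which gives Proposition~\ref{trans}. It follows as before that $\en{DE^i}^2\lesssim\theta^2/\sigma$, and the last two lines give Proposition~\ref{point}.

\emph{Step 2: improvement of the bounds on $A$.} The tangent process satisfies $|\xi|\le\varpi$. So $\xi/\varpi$ is a test direction up to a factor $\lesssim1$, and Step 1 gives $\EE\int\varpi^{-1}|D_\xi E|^2\lesssim\theta/\sigma$. By the Cauchy--Schwarz inequality, $\EE\int|D_\xi E|\le\lambda/4$ when $\theta/\sigma$ is small. Then \eqref{ham} gives
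\[
|A(t,x)z|=\Big|\EE\Big[A_g\xi_T+\int(A_f\xi-D_\xi E)\Big]\Big|\le L+\frac{2L}\lambda+\frac\lambda4=:M_0 .
\]
Computing the drift of $\xi\cdot\eta$, and using $|\dot\xi|^2+\lambda^2|\xi|^2\ge-\lambda\frac{\di}{\di s}|\xi|^2$, we also get
\[
A(t,x)z\cdot z\ge\EE\Big[\lambda|\xi_T|^2+\int\big(|\dot\xi|^2+\lambda^2|\xi|^2\big)\Big]-\frac\lambda4\ge\frac{3\lambda}4 .
\]

Take $M=M_0+1$ and $\theta=4C_1\delta$, with $C_1$ from Step 1. If $c$ is small, the three assumed bounds hold at time $T$ and are strictly improved on any interval $[\tau,T]$ where they hold. By Remark~\ref{cont} they hold on $[t_0,T]$, and Step 1 gives the theorem.
\end{proof}

\section{Closed-loop and open-loop equilibria}

\begin{proof}[Proof of Corollary~\ref{gap}]
Let $e_t=v(t,\bar X_t)-\bar Y_t$ and $\bar b^i=D_pH^i(\bar X^i,\bar Y^i)$. Then $e_T=0$ and $|b(t,\bar X)-\bar b|\le L|e|$. By It\^o's formula, \eqref{eqv} and \eqref{pont}, the drift of $e$ is
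\[
A(b-\bar b)+\big(D_xH^i(\bar X^i,v^i)-D_xH^i(\bar X^i,\bar Y^i)\big)_i+E,
\]
with $A,b,v,E$ evaluated at $(t,\bar X_t)$. By \eqref{est1}, $|E^i|\le L|Q|_\row|O|_\col\le C'\delta$. So the drift has norm at most $C'(|e|+\sqrt N\delta)$. For fixed $t$, Gronwall's lemma applied to $s\mapsto\EE[|e_s|\mid\mathcal F_t]$ on $[t,T]$ gives $|e_t|\le C'\sqrt N\delta$ almost surely. Finally,
\[
\Big|\frac{\di}{\di t}(X-\bar X)\Big|\le|b(t,X)-b(t,\bar X)|+|b(t,\bar X)-\bar b|\le C'|X-\bar X|+L|e| ,
\]
and a second application of Gronwall's lemma concludes the proof.
\end{proof}

\section{The vanishing viscosity threshold}

\subsection{Estimates above the threshold}
When $\sigma$ is much smaller than $\delta$, the factor $e^{Tc_2^2/\sigma}$ in Lemma~\ref{energy} is large. We arrange for it to appear only once, multiplied by $\delta$.

\begin{proof}[Proof of Theorem~\ref{visc}]
Again $B=A$, $\Gamma=\Delta$ and $P=O$. Regard $\Phi=(Q,O,\sqrt\delta\,\Delta)$ as a function with values in a Euclidean space. Let $\ell$ be the supremum of $|D_z\Phi|$ over $[\tau,T]\times(\R^d)^N$ and $|z|=1$. With $M_0$ from Proposition~\ref{impD}, suppose that
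\begin{equation}\label{boot2}
|A|_\op\le M:=M_0+1\quad\text{on }[\tau,T],\qquad\ell\le1 .
\end{equation}
We do not assume \eqref{boot}. Implied constants depend only on $d,L,T,M$.

\emph{Step 1: rows and columns.} As in Proposition~\ref{first}, $|Q|_\op\lesssim1$. Let
\[
\rho(t)=\sup_x\big(|Q|_\row+|Q|_\col+|O|_\row+|O|_\col\big)(t,x).
\]
The first inequality in \eqref{DE} gives $|DE|_\op\le\rho\ell\le\rho$. By \eqref{eqQ} and \eqref{eqO}, each row and column of $\Lc Q$ and $\Lc O$ then has norm $\lesssim\sqrt\delta+\rho$. By \eqref{dynkin} and Gronwall's lemma,
\begin{equation}\label{rho}
\rho\lesssim\sqrt\delta,\qquad|DE|_\op\lesssim\sqrt\delta\,\ell .
\end{equation}
In particular $\mathcal E\lesssim\sqrt\delta$. For $\delta$ small, Proposition~\ref{impD} gives $|A|_\op\le M-1$.

\emph{Step 2: improvement of $\ell$.} The components of $\Lc\Phi$ are given by \eqref{eqQ}, \eqref{eqO} and
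\[
\Lc\Delta=\Delta_f-\Delta^2-\diag(O^2)-\diag DE .
\]
Apply $D_z$ to these equations. The data contribute $\lesssim\sqrt\delta|z|$, by (R). By \eqref{diagmult} and \eqref{rho},
\[
|Q\,D_z\Delta|+|O\,D_z\Delta|+|(D_z\Delta)O|\lesssim\sqrt\delta\,|D_z\Delta|\le|D_z\Phi| .
\]
The other terms coming from the products are $\lesssim|D_z\Phi|$, because $Q$, $O$ and $\Delta$ have bounded operator norms. Thus
\[
|D_z\Lc\Phi|\lesssim\sqrt\delta\,|z|+|D_z\Phi|+|DD_zE| .
\]
To bound the last term, write
\[
(D_{z'}D_zE^i)^\trn=(D_{z'}D_zQ_{i\bullet})O_{\bullet i}+Q_{i\bullet}D_{z'}D_zO_{\bullet i}+(D_zQ_{i\bullet})D_{z'}O_{\bullet i}+(D_{z'}Q_{i\bullet})D_zO_{\bullet i}.
\]
As a linear map of $z'$ with values in $\R^d$, the sum of the last two terms has operator norm at most $\ell(|D_zQ_{i\bullet}|+|D_zO_{\bullet i}|)$. Its Frobenius norm is at most $\sqrt d$ times this. Summing the squares over $i$, and using \eqref{rho} for the first two terms, we get
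\[
|DD_zE|\lesssim\sqrt\delta\,|DD_z\Phi|+|D_z\Phi| .
\]

Now let $\xi$ be the tangent process and take $Y=(D\Phi)\xi$. Then $F=D_\xi\Lc\Phi$ and $Z=|DD_\xi\Phi|$, so
\[
|F|\lesssim\sqrt\delta+|Y|+\sqrt\delta\,Z,\qquad|Y_T|\lesssim\sqrt\delta .
\]
Lemma~\ref{energy}(b) gives
\begin{equation}\label{ell}
\ell^2\le C_2\,\delta\,e^{C_2\delta/\sigma},\qquad C_2=C_2(d,L,T,M).
\end{equation}
Choose $C_*=2C_2$. Then $\ell^2\le C_2\sqrt\delta$, which is at most $1/4$ if $c$ is small.

\emph{Step 3: conclusion.} For $c$ small, \eqref{boot2} holds with $\tau=T$. Both bounds are strictly improved whenever they hold. Remark~\ref{cont}, applied to $A$ and $D\Phi$, shows that they hold with $\tau=t_0$. Then \eqref{rho} holds, and so does \eqref{Qsup} with $\theta\asymp\delta$. This gives \eqref{est1} and the bound on $|O|_\row$. Under (B), the bound on $D_iu^i$ follows from \eqref{eqv}. Finally, \eqref{eqO} and \eqref{rho} give $|\Lc O|_{\max}\lesssim\delta+|O|_{\max}+\sqrt\delta\,\ell$. So \eqref{ell} and Gronwall's lemma give the bound on $|O|_{\max}$.
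\end{proof}

\subsection{Instability below the threshold}

\begin{proof}[Proof of Theorem~\ref{fail}]
Set
\[
\nu=N\sigma,\qquad\omega=\frac1{2\nu},\qquad\varepsilon=e^{-\omega T/4}.
\]
Choose $\nu_0$ so that $\nu\le\nu_0$ implies $\omega\ge8$, $\varepsilon\omega\le\min\{\kappa,1\}$ and $\omega^{m-1}e^{-\omega T/8}\le1$.

\emph{Step 1: reduction to one space variable.} Split the players into two sets $I_+$ and $I_-$ of size $N/2$. Let $\chi_j=\pm1$ for $j\in I_\pm$, and put
\[
\bar x_\pm=\frac2N\sum_{j\in I_\pm}x^j,\qquad y=\sum_j\chi_jx^j,\qquad s=T-t .
\]
We look for a solution of the form
\begin{equation}\label{ansatz}
u^i(t,x)=\bar x_\mp+\frac1NU^\pm(s,y)\qquad\text{for }i\in I_\pm .
\end{equation}
Let $p^\pm=U^\pm_y$. For $i\in I_\pm$ we have $v^i=\pm p^\pm/N$. Since $\sum_j\chi_j=0$, we also have $\tr(\mathsf SD^2u^i)=\sigma U^\pm_{yy}$. Moreover,
\[
\frac12|v^i|^2+\sum_{j\ne i}v^jD_ju^i=\mp\frac{p^\mp}N+\frac{p^\pm(p^++p^-)}{2N}-\frac{(p^\pm)^2}{2N^2}.
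\]
In terms of $U=U^++\mathrm iU^-$ and $p=U_y$, system \eqref{NS} therefore becomes
\begin{equation}\label{red}
U_s=\nu U_{yy}-\mathrm iU_y-\mathcal N(p),\qquad\mathcal N(p)=\frac{(p^++p^-)p}2-\frac{(p^+)^2+\mathrm i(p^-)^2}{2N}.
\end{equation}
We take $U(0,y)=\varepsilon\omega^{-1}e^{\mathrm i\omega y}$, and define $g$ by \eqref{ansatz} at $t=T$. Equation \eqref{red} is a semilinear parabolic system. It has a smooth solution, $2\pi/\omega$-periodic in $y$, on a maximal interval $[0,s^*)$, and $s^*<\infty$ only if $p$ is unbounded on that interval.

\emph{Step 2: the data.} The partial derivatives of order $r\ge1$ of $g^i-\bar x_\mp$ are bounded by $\varepsilon\omega^{r-1}/N$. The function $\bar x_\mp$ is linear, does not depend on $x^i$, and has partial derivatives at most $2/N$. This gives \eqref{MF}, and also $|O_g|\le|A_g|\le\varepsilon\omega\le\kappa$. So (1) holds.

If $\sigma\le T/(16mN\log N)$, then $e^{-\omega T/8}\le N^{-m}$. Hence $\varepsilon\omega^{r-1}\le N^{-m}$ for $r\le m$, which gives (2).

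\emph{Step 3: growth of the first Fourier mode.} We claim that $|p_y|>\omega/8$ at some point with $s\le T$ and $s<s^*$. Suppose not. Then $p$ is bounded for these times, because it has zero mean in $y$. So $s^*>T$. On $[0,T]$ we have
\[
p_s=\nu p_{yy}-\mathrm ip_y-\partial_y\mathcal N(p),\qquad|\partial_y\mathcal N(p)|\le\Big(\sqrt2+\frac1N\Big)|p||p_y|\le\frac\omega4|p| .
\]
The operator $\nu\partial_{yy}-\mathrm i\partial_y$ multiplies $e^{\mathrm ik\omega y}$ by $\frac\omega2k(2-k)$. This equals $\omega/2$ for $k=1$, and is nonpositive for every other integer $k$.

Let $\|\cdot\|$ be the normalised $L^2$ norm over a period. Let $p_1$ be the projection of $p$ on $e^{\mathrm i\omega y}$, let $p_\perp=p-p_1$, and set $J=\|p_1\|^2-\|p_\perp\|^2$. Since $\|p_1-p_\perp\|=\|p\|$,
\[
\frac12J'=\operatorname{Re}\langle p_1-p_\perp,p_s\rangle\ge\frac\omega2\|p_1\|^2-\frac\omega4\|p\|^2=\frac\omega4J .
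\]
Thus $J(T)\ge\varepsilon^2e^{\omega T/2}=1$. But $J\le\|p_1\|^2\le\omega^{-2}\|p_y\|^2\le1/64$. This contradiction proves the claim.

\emph{Step 4: conclusion.} Let $(s_0,y_0)$ be a point given by the claim. Then $s_0>0$, because $|p_y(0,\cdot)|=\varepsilon\omega\le\omega/8$. Formula \eqref{ansatz} defines a smooth solution on $[T-s_0,T]$. For $i\in I_\pm$ we have $A_{ij}=\chi_i\chi_jp_y^\pm/N$. Hence
\[
|A|_\op^2=\frac{|p_y|^2}2,\qquad|O|_\row^2\ge\frac{N-1}{2N^2}|p_y|^2,\qquad|O|^2_\col\ge\frac{N/2-1}{N^2}|p_y|^2 .
\]
For $N\ge4$, each of the three quantities in (3) is therefore at least $|p_y|/2$. At $(s_0,y_0)$ this exceeds $\omega/16=1/(32N\sigma)$.
\end{proof}

\end{document}
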